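\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}

\title{A short proof of ratio asymptotics for multiple orthogonal
polynomials on a starlike set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez Garc\'ia showed that the multiple orthogonal polynomials of a
Nikishin-type system of two weights on a star have periodic ratio asymptotics,
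and that their recurrence coefficients are asymptotically periodic, provided
that the weights are positive almost everywhere. We give a short,
self-contained proof. An inequality for the recurrence coefficients of a
single weight replaces the theory of orthogonal polynomials with respect to
varying measures. A Wronskian identity then shows that every limit point of
the ratios comes from a meromorphic function with one zero and one pole on a
fixed Riemann surface. This gives convergence and identifies the limits in one
step, without Szeg\H{o} functions or boundary value problems.
\end{abstract}

\begin{keyword}
Higher-order recurrences \sep Nikishin systems \sep ratio asymptotics \sep
Rakhmanov's theorem.
\MSC 42C05 \sep 30E10 \sep 47B36.
\end{keyword}

\end{frontmatter}

\section{Introduction and statement of main results}\label{sec:intro}

The recurrence relation
\[
zQ_n=Q_{n+1}+a_nQ_{n-p},\qquad a_n>0,\qquad Q_j(z)=z^j\quad(0\le j\le p),
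\]
generates multiple orthogonal polynomials on a star with $p+1$ rays
\cite{AKV}. Their asymptotic behavior can be studied from hypotheses on the
coefficients, as in \cite{AKS} and recently in \cite{CY,LVA}. L\'opez Garc\'ia
\cite{Lop} started instead from the measures. For $p=2$ he obtained an analogue
of Rakhmanov's theorem \cite{Rak2}, in which the limits have period six. The
result was extended to every $p$ in \cite{LL1,LL2}, building on \cite{LM}.

These proofs follow the method of Aptekarev, L\'opez Lagomasino and Rocha
\cite{ALR}. Theorems on weak, ratio and relative asymptotics for varying
measures \cite{BCL} are used to express the limit points of the ratios through
Szeg\H{o} functions. This leads to a system of boundary value problems, whose
solution is shown to be unique and is afterwards matched with functions on a
Riemann surface. In this paper we prove the theorem of \cite{Lop} without any
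of these steps. Beyond the elementary properties of orthogonal polynomials, we
use only textbook complex and real analysis.

We begin with the setting of \cite{Lop}. Fix $\alpha>0$ and $0<a<b$, and put
\[
\Delta_1:=[0,\alpha^3],\qquad \Delta_2:=[-b^3,-a^3],\qquad
S_0:=\{z:z^3\in\Delta_1\},\qquad S_1:=\{z:z^3\in\Delta_2\}.
\]
The three segments of $S_0$ are oriented away from the origin. Let $s_1$ and
$s_2$ be non-negative integrable functions with positive integrals on
$(0,\alpha)$ and $[-b,-a]$, respectively. Extend $s_1$ to $S_0$ by the rule
$s_1(e^{2\pi\ii/3}t)=e^{4\pi\ii/3}s_1(t)$. For $k\ge0$ define
\[
L_{2k}(Q):=\int_{S_0}Q(t)\,t^k s_1(t)\,dt,\qquad
L_{2k+1}(Q):=\int_{S_0}Q(t)\,t^kf(t)\,s_1(t)\,dt,\qquad
f(z):=z^2\int_{-b}^{-a}\frac{s_2(t)\,dt}{z^3-t^3}.
\]
We denote by $Q_n$ the monic polynomial of least degree annihilated by
$L_0,\dots,L_{n-1}$, and by
\[
\Psi_n(z):=\int_{S_0}\frac{Q_n(t)}{t-z}\,s_1(t)\,dt
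\]
its function of second type. Write $n=3d_n+\ell_n$ with $\ell_n\in\{0,1,2\}$,
and let $m_n$ be the number of odd integers $j$ such that $0\le j<n$ and
$j\equiv n \pmod 3$. Thus $m_{6k+4}=k+1$, and $m_{6k+i}=k$ for
$i\in\{0,1,2,3,5\}$.

\begin{prop}\label{prop:alg}
The polynomial $Q_n$ is unique, and $Q_n(z)=z^{\ell_n}P_n(z^3)$, where $P_n$ is
monic of degree $d_n$ with simple zeros in the interior of $\Delta_1$. The zeros
of $\Psi_n$ in $\C\setminus S_0$ are those of a polynomial
$Q_{n,2}(z)=P_{n,2}(z^3)$, where $P_{n,2}$ is monic of degree $m_n$ with simple
zeros in the interior of $\Delta_2$. There are real numbers $a_n$ such that
\begin{equation}\label{eq:rec}
zQ_n=Q_{n+1}+a_nQ_{n-2},\qquad n\ge2.
\end{equation}
\end{prop}

These facts are in \cite{Lop}; we prove them in Section~\ref{sec:poly}. The
main result is the following \cite[Theorem~1.5]{Lop}. Here and below, $x$ is
the complex variable $z^3$, and limits of holomorphic functions are uniform on
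compact subsets of the stated region.

\begin{theo}\label{theo:ratio}
Suppose that $s_1>0$ a.e.\ on $[0,\alpha]$ and $s_2>0$ a.e.\ on $[-b,-a]$. For
every $i\in\{0,\dots,5\}$ there exist the limits
\begin{equation}\label{eq:ratio}
\lim_{k\to\infty}\frac{P_{6k+i+1}(x)}{P_{6k+i}(x)}=\Ft_1^{(i)}(x),
\quad x\in\C\setminus\Delta_1,\qquad\quad
\lim_{k\to\infty}\frac{P_{6k+i+1,2}(x)}{P_{6k+i,2}(x)}=\Ft_2^{(i)}(x),
\quad x\in\C\setminus\Delta_2.
\end{equation}
The limits $a^{(i)}:=\lim_{k\to\infty}a_{6k+i}$ also exist, and as $x\to\infty$,
\begin{equation}\label{eq:laurent}
\Ft_1^{(i)}(x)=
\begin{cases}
1-a^{(i)}/x+O(1/x^2),& i\in\{0,1,3,4\},\\
x-a^{(i)}+O(1/x),& i\in\{2,5\}.
\end{cases}
\end{equation}
Hence, in $\C\setminus S_0$ and $\C\setminus S_1$ respectively,
\begin{equation}\label{eq:ratioQ}
\lim_{k\to\infty}\frac{Q_{6k+i+1}(z)}{Q_{6k+i}(z)}=
\begin{cases}
z\,\Ft_1^{(i)}(z^3),& i\in\{0,1,3,4\},\\
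z^{-2}\Ft_1^{(i)}(z^3),& i\in\{2,5\},
\end{cases}
\qquad\quad
\lim_{k\to\infty}\frac{Q_{6k+i+1,2}(z)}{Q_{6k+i,2}(z)}=\Ft_2^{(i)}(z^3).
\end{equation}
\end{theo}

The proof also identifies the limits. Let $\RS$ be the compact Riemann surface
with sheets
\[
\RS_0:=\overline{\C}\setminus\Delta_1,\qquad
\RS_1:=\overline{\C}\setminus(\Delta_1\cup\Delta_2),\qquad
\RS_2:=\overline{\C}\setminus\Delta_2,
\]
where $\RS_{j-1}$ and $\RS_j$ are joined crosswise along $\Delta_j$. We write
$x^{(j)}$ for the point of $\RS_j$ over $x$, and $\eta_j$ for the branch on
$\RS_j$ of a function $\eta$. Two points lie over the origin: the branch point
$0^{(0)}=0^{(1)}$ and the ordinary point $0^{(2)}$. If $H$ is meromorphic at
infinity, $\widetilde H$ means $H$ divided by its leading Laurent coefficient
there.

\begin{theo}\label{theo:surface}
Assume the hypotheses of Theorem~\ref{theo:ratio}. Let $\eta^{(i)}$ be the
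meromorphic function on $\RS$ that equals $1$ at $\infty^{(0)}$ and whose only
zero and only pole are simple and located as follows. The zero is
$\infty^{(1)}$ for even $i$ and $\infty^{(2)}$ for odd $i$. The pole is
$0^{(2)}$ for $i\in\{1,4\}$ and $0^{(0)}$ otherwise. Then
\[
\Ft_1^{(i)}=
\begin{cases}
\eta_0^{(i)},& i\in\{0,1,3,4\},\\
x\,\eta_0^{(i)},& i\in\{2,5\},
\end{cases}
\qquad\qquad
\Ft_2^{(i)}=
\begin{cases}
1/\widetilde\eta_2^{(i)},& i\in\{0,2,3,5\},\\
1/(x\,\widetilde\eta_2^{(i)}),& i\in\{1,4\}.
\end{cases}
\]
\end{theo}

Theorems~\ref{theo:ratio} and~\ref{theo:surface} are proved together in
Section~\ref{sec:ratio}. The functions $\eta^{(i)}$ were introduced in
\cite{LL2}, where the existence of the limits is taken from \cite{LL1}. They
are M\"obius transforms of the conformal map $\varphi$ of $\RS$ onto
$\overline{\C}$ that sends $\infty^{(0)},\infty^{(1)},\infty^{(2)}$ to
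$1,\infty,0$. In Section~\ref{sec:surface} we use this to recover the form
given to the limits in \cite[Theorem~1.7]{Lop}.

\begin{co}\label{co:explicit}
Under the same hypotheses,
\[
\eta^{(0)}=\eta^{(2)}=\frac{a^{(0)}-a^{(3)}}{a^{(0)}\varphi-a^{(3)}},\qquad
\eta^{(4)}=\frac{a^{(4)}-a^{(1)}}{a^{(4)}\varphi-a^{(1)}},\qquad
\eta^{(3)}=\eta^{(5)}=\varphi\,\eta^{(0)},\qquad
\eta^{(1)}=\varphi\,\eta^{(4)}.
\]
Moreover, $a^{(0)}=a^{(2)}$, $a^{(3)}=a^{(5)}$,
$a^{(0)}+a^{(1)}=a^{(3)}+a^{(4)}$, and both $a^{(3)}$ and $a^{(4)}$ lie strictly
between $a^{(1)}$ and $a^{(0)}$, where $0<a^{(1)}<a^{(0)}$.
\end{co}

Several ingredients come from earlier work. The counting of zeros in
Section~\ref{sec:poly} is the usual one for Nikishin systems \cite{GRS,Lop,LM},
arranged so that one lemma covers every $n$. Interlacing by means of linear
combinations, and the use of normal families, are taken from \cite{ALR,Lop}.

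The simplification lies in Section~\ref{sec:varying}.
Proposition~\ref{prop:varying} is a known form of Rakhmanov's theorem for
varying measures (cf.\ \cite{BCL}), which we derive from the inequality in
Lemma~\ref{lem:ineq}. We have not found that inequality in the literature. Its
proof uses two known ideas: completing a finite Jacobi matrix by the free one
(see \cite{GC}), and comparing a weight with its Bernstein--Szeg\H{o}
approximation through H\"older's inequality, as in the proofs of Rakhmanov's
theorem in \cite{MNT,Rak3}; see also \cite{Nev}. Lemma~\ref{lem:glue} takes the
place of relative asymptotics and of the boundary value problems. It expresses
the reflectionless property familiar from spectral theory \cite{Rem}.

\section{The polynomials $Q_n$ and the functions of second type $\Psi_n$}
\label{sec:poly}

The measure $s_1(t)\,dt$ on $S_0$ is positive and rotation invariant. Let
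$\sigma_1$ be its image under $t\mapsto t^3$, and let $\sigma_2$ be the image of
$s_2(t)\,dt$. Then $\sigma_j$ is an absolutely continuous measure on $\Delta_j$,
and $f(t)=t^2\widehat\sigma_2(t^3)$, where
$\widehat\sigma_2(x):=\int(x-\tau)^{-1}d\sigma_2(\tau)$. By rotation invariance,
\begin{equation}\label{eq:sym}
L_j(z^r)\in\R,\qquad\text{and}\qquad L_j(z^r)=0\quad\text{unless }
r\equiv j \pmod 3.
\end{equation}

Fix $n$, and omit it from the subscripts when no confusion can arise. Let $V_n$
be the space of real polynomials $Q(z)=z^\ell P(z^3)$ annihilated by
$L_0,\dots,L_{n-1}$. Put
\[
(\epsilon_n,\delta_n):=(0,1),\ (1,0),\ (1,1)\qquad\text{for}\quad
\ell_n=0,\ 1,\ 2,\quad\text{respectively}.
\]
By \eqref{eq:sym}, only the $d$ conditions with $j=\ell,\ell+3,\dots,n-3$
matter. Of these indices $d-m$ are even and $m$ are odd, and the conditions read
\begin{equation}\label{eq:orth}
\int\tau^{k+\epsilon}P\,d\sigma_1=0\quad(0\le k<d-m),\qquad
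\int\tau^{k+\epsilon+\delta}P\,\widehat\sigma_2\,d\sigma_1=0\quad(0\le k<m).
\end{equation}
The parities of the indices alternate, starting with that of $\ell$. Therefore
\begin{equation}\label{eq:count}
|d-2m|\le1,\qquad m-1+\delta\le d-m.
\end{equation}
Since $1/(t-z)=(t^2+tz+z^2)/(t^3-z^3)$, the function of second type of $Q$ is
\begin{equation}\label{eq:psi}
\int_{S_0}\frac{Q(t)\,s_1(t)}{t-z}\,dt=-z^{\ell+2-3\epsilon}\,\psi(z^3),
\qquad\text{where}\quad
\psi(x):=\int\frac{\tau^\epsilon P(\tau)}{x-\tau}\,d\sigma_1(\tau).
\end{equation}

\begin{lem}\label{lem:count}
Let $Q\in V_n$, $Q\not\equiv0$. Then $P$ changes sign at least $d$ times inside
$\Delta_1$, and $\psi$ changes sign at least $m$ times inside $\Delta_2$.
Counting multiplicities, $\psi$ has at most $m+\deg P-d$ zeros in
$\C\setminus\Delta_1$.
\end{lem}

\begin{proof}
The first set of conditions in \eqref{eq:orth} gives $\psi(x)=O(x^{m-d-1})$ at
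infinity, and also
$x^j\psi(x)=\int\tau^{j+\epsilon}P(\tau)(x-\tau)^{-1}d\sigma_1(\tau)$ for
$0\le j\le d-m$. By \eqref{eq:count} we may take $j=k+\delta$ with $k<m$.
Fubini's theorem and the second set of conditions yield
\begin{equation}\label{eq:orth2}
\int\tau^{k+\delta}\psi\,d\sigma_2
=-\int\tau^{k+\delta+\epsilon}P\,\widehat\sigma_2\,d\sigma_1=0,\qquad 0\le k<m.
\end{equation}
As $\psi\not\equiv0$, it changes sign at least $m$ times inside $\Delta_2$.

Let $T$ be a real polynomial without zeros on $\Delta_1$ such that $\psi/T$ is
holomorphic in $\C\setminus\Delta_1$. Then
\begin{equation}\label{eq:divide}
\frac{\psi(x)}{T(x)}=\int\frac{P(\tau)}{x-\tau}\,
\frac{\tau^\epsilon\,d\sigma_1(\tau)}{T(\tau)}.
\end{equation}
Indeed, the difference of the two sides is holomorphic across $\Delta_1$,
because $(1/T(x)-1/T(\tau))/(x-\tau)$ is. So it is entire, and it vanishes at
infinity. Expanding \eqref{eq:divide} at infinity, we see that $P$ is orthogonal
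to all polynomials of degree less than $d-m+\deg T$ with respect to
$\tau^\epsilon d\sigma_1/T$, a measure of constant sign. Thus $P$ changes sign
at least $d-m+\deg T$ times inside $\Delta_1$. We can take $\deg T=m$, which
proves the first claim. The zeros of $\psi$ are symmetric about $\R$, so the
last claim follows from $d-m+\deg T\le\deg P$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:alg}]
Take a polynomial annihilated by $L_0,\dots,L_{n-1}$. Split it according to the
residues of the exponents modulo $3$, and separate the real and imaginary parts
of the coefficients. By \eqref{eq:sym}, each piece belongs to $V_n$, $V_{n+1}$
or $V_{n+2}$. By Lemma~\ref{lem:count}, non-zero elements of $V_k$ have degree
at least $k$. On the other hand, $n$ homogeneous linear conditions always have a
non-zero solution of degree at most $n$. Hence $Q_n$ has degree $n$, is unique,
and belongs to $V_n$. The assertions on the zeros now follow from
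Lemma~\ref{lem:count} and \eqref{eq:psi}.

Since $L_j(zQ)=L_{j+2}(Q)$, we have
\begin{equation}\label{eq:comb}
Q_{n+1}-\lambda zQ_n\in V_{n-2},\qquad \lambda\in\R,\quad n\ge2.
\end{equation}
For $\lambda=1$ this polynomial has degree at most $n-2$, so it is a multiple of
$Q_{n-2}$.
\end{proof}

Let $\psi_n$ be the function \eqref{eq:psi} associated with $Q_n$. Taking
$T=P_{n,2}$ in the proof of Lemma~\ref{lem:count}, we find that $P_n$ is the
monic orthogonal polynomial of degree $d_n$ for the positive measure
\begin{equation}\label{eq:nu1}
d\nu_{n,1}:=\frac{\tau^{\epsilon_n}\,d\sigma_1}{P_{n,2}}.
\end{equation}
By this orthogonality and \eqref{eq:divide}, $\psi_n$ is a positive multiple of
$P_{n,2}h_n/P_n$, where
\[
h_n(x):=\int\frac{P_n^2(\tau)}{x-\tau}\,d\nu_{n,1}(\tau)\Big/
\int P_n^2\,d\nu_{n,1}.
\]
The function $h_n$ has no zeros in $\C\setminus\Delta_1$ and is negative on
$\Delta_2$. So \eqref{eq:orth2} says that $P_{n,2}$ is the monic orthogonal
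polynomial of degree $m_n$ for
\begin{equation}\label{eq:nu2}
d\nu_{n,2}:=\frac{|\tau^{\delta_n}h_n|}{|P_n|}\,d\sigma_2.
\end{equation}

\section{Interlacing properties of the zeros}\label{sec:interlacing}

We use the following elementary bound twice. Let $R$ be a quotient of monic
polynomials whose zeros lie in a compact interval $I$ and can be listed in
non-decreasing order so that they belong alternately to the numerator and the
denominator. Then for every compact $K\subset\C\setminus I$,
\begin{equation}\label{eq:bound}
\big|\log|R(x)|\big|\le C(K,I),\qquad x\in K.
\end{equation}
To see this, group the zeros into consecutive pairs $s,t$. Each pair contributes
at most $|s-t|/\dist(K,I)$, the sum of the numbers $|s-t|$ is at most $|I|$, and
at most one linear factor is left over.

\begin{prop}\label{prop:normal}
The quotients $P_{n+1}/P_n$ and their reciprocals are uniformly bounded on
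compact subsets of $\C\setminus\Delta_1$. The same holds for
$P_{n+1,2}/P_{n,2}$ in $\C\setminus\Delta_2$.
\end{prop}

\begin{proof}
Let $n\ge2$, and let $\lambda\in\R$ be such that the polynomial in
\eqref{eq:comb} is not zero. Apply Lemma~\ref{lem:count} to it, with index $n-2$
and $\deg P\le d_{n-2}+1$. Each of $P$ and $\psi$ has at most one zero besides
the real ones provided by the lemma. By symmetry, neither has non-real zeros.
The corresponding function of second type is $\Psi_{n+1}-\lambda z\Psi_n$,
because $L_0(Q_n)=0$.

It follows that each of $Q_{n+1}/(zQ_n)$ and $\Psi_{n+1}/(z\Psi_n)$, regarded as
a function of $x=z^3$, is either constant or takes no real value for
$\Imag x>0$. In the second case its imaginary part has a fixed sign there. Its
real zeros and poles on any interval where it is real and meromorphic are then
simple and alternate. Up to integer powers of $x$, the two functions are
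$P_{n+1}/P_n$ and $\psi_{n+1}/\psi_n$. Hence, once common factors are cancelled,
\eqref{eq:bound} applies to $P_{n+1}/P_n$ and to $P_{n+1,2}/P_{n,2}$.
\end{proof}

\section{Orthogonal polynomials with respect to varying measures}
\label{sec:varying}

Let $\nu$ be a positive measure with infinite support in a compact interval
$\Delta$. We denote by $p_k$ its orthonormal polynomials, with positive leading
coefficients, and write
\[
xp_k=u_kp_{k+1}+v_kp_k+u_{k-1}p_{k-1},\qquad
\widehat p_k(x):=\int\frac{p_k(\tau)}{x-\tau}\,d\nu(\tau).
\]
Let $\zeta$ be the conformal map of $\overline{\C}\setminus\Delta$ onto the unit
disk that vanishes at infinity and is positive to the right of $\Delta$, and set
\[
h:=\frac{4}{|\Delta|\,(\zeta^{-1}-\zeta)}.
\]
For $\Delta=[-2,2]$ we have $x=\zeta+\zeta^{-1}$ and $\Imag\zeta<0$ in the upper
half-plane. The boundary values from above are
\[
\zeta(\tau)=\frac{\tau}{2}-\ii\pi\rho(\tau),\qquad
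\rho(\tau):=\frac{\sqrt{4-\tau^2}}{2\pi},\qquad
|\zeta(\tau)|=1,\qquad \int_{-2}^2\rho\,d\tau=1.
\]

\begin{lem}\label{lem:ineq}
If $d\nu=w\,d\tau$ on $[-2,2]$, then for every real polynomial $q$ of degree at
most $k$,
\begin{equation}\label{eq:ineq}
D_k:=(u_k-1)^2+\frac{u_kv_k^2}{4}\ \le\
\int_{-2}^2\big(|q|\sqrt w-\sqrt\rho\,\big)^2d\tau.
\end{equation}
\end{lem}

\begin{proof}
Write $u=u_k$, $v=v_k$, $\|q\|^2=\int q^2d\nu$ and
$E:=p_{k+1}+(v/2-\zeta)\,p_k$. On $[-2,2]$,
\[
|E|^2=\Big(p_{k+1}+\frac v2p_k\Big)^2
-\tau\Big(p_{k+1}+\frac v2p_k\Big)p_k+p_k^2.
\]
Since $u=\int\tau p_kp_{k+1}d\nu$ and $v=\int\tau p_k^2d\nu$, this gives
\begin{equation}\label{eq:first}
u\int|E|^2d\nu=u\Big(2-u-\frac{v^2}{4}\Big)=1-D_k.
\end{equation}
We claim that
\begin{equation}\label{eq:second}
\int_{-2}^2\frac{q^2\rho}{u|E|^2}\,d\tau\le\|q\|^2.
\end{equation}

Let $J$ be the Jacobi matrix of $\nu$ truncated to order $k+1$, and let
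$\mathbf p:=(p_0,\dots,p_k)^t$ and $\mathbf e:=(0,\dots,0,1)^t$. Write
$q=\mathbf c^t\mathbf p$, so that $\mathbf c$ is real and $|\mathbf c|=\|q\|$.
For $\Imag x>0$ consider the symmetric matrix
\[
M:=xI-J+u\,(v/2-\zeta)\,\mathbf e\mathbf e^t.
\]
The recurrence relation says that $M\mathbf p=uE\,\mathbf e$. The imaginary part
$\Imag M=(\Imag x)I+u|\Imag\zeta|\,\mathbf e\mathbf e^t$ is positive definite, so
$M$ is invertible and $E\ne0$. With $\mathbf y:=M^{-1}\mathbf c$ we have
$q=\mathbf y^tM\mathbf p=uE\,\mathbf e^t\mathbf y$. Hence the function
$G:=-\mathbf c^tM^{-1}\mathbf c=-\mathbf y^*M^*\mathbf y$ satisfies
\[
\Imag G=\mathbf y^*(\Imag M)\,\mathbf y\ \ge\
u\,|\Imag\zeta|\,|\mathbf e^t\mathbf y|^2=\frac{|q|^2\,|\Imag\zeta|}{u|E|^2}.
\]
Also $G(x)=-\|q\|^2/x+O(x^{-2})$ at infinity. By the Nevanlinna representation,
$G(x)=\int(\tau-x)^{-1}d\mu(\tau)$ for a positive measure $\mu$ of mass
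$\|q\|^2$. Thus $\int_\R\Imag G(\tau+\ii y)\,d\tau=\pi\|q\|^2$ for all $y>0$.
Letting $y\to0$, we obtain \eqref{eq:second} from Fatou's lemma.

By \eqref{eq:first}, \eqref{eq:second} and the Cauchy--Schwarz inequality,
$\int|q|\sqrt{w\rho}\,d\tau\le\|q\|\sqrt{1-D_k}$. So the right-hand side of
\eqref{eq:ineq} is at least $\|q\|^2-2\|q\|\sqrt{1-D_k}+1\ge D_k$.
\end{proof}

Call a sequence $(\nu_n,N_n)$ of measures on $\Delta$ and integers
\emph{admissible} if
\[
d\nu_n=\frac{g_nw}{|T_n|}\,d\tau,
\]
where:
\begin{itemize}
\item $w$ is integrable and positive a.e.\ on $\Delta$;
\item the $g_n$ are positive and continuous, and converge uniformly on $\Delta$
to a positive function;
\item the $T_n$ are monic polynomials with all their zeros in a fixed compact
interval $\Delta'$ disjoint from $\Delta$, and
$2N_n+1\ge\deg T_n\to\infty$.
\end{itemize}
Below, $p_k$, $\widehat p_k$, $u_k$, $v_k$ refer to $\nu_n$, and $N$ stands for
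$N_n$.

\begin{prop}\label{prop:varying}
For an admissible sequence, the following limits hold in $\C\setminus\Delta$:
\[
p_N\widehat p_N\to h,\qquad p_N\widehat p_{N+1}\to h\zeta,\qquad
p_{N+1}/p_N\to1/\zeta.
\]
\end{prop}

\begin{proof}
After an affine change of variable, $\Delta=[-2,2]$. We first show that
\begin{equation}\label{eq:free}
u_{N+j}\to1,\qquad v_{N+j}\to0\qquad\text{for every fixed }j\in\mathbb Z.
\end{equation}
It is enough to find, within any given subsequence, a further subsequence with
this property.

Let $t_1\le t_2\le\cdots$ be the zeros of $T_n$, and put
$A_n:=\prod_k(x-t_{2k})$. Then $\deg A_n\le N$, and \eqref{eq:bound} applies to
$A_n^2/T_n=\prod(x-t_{2k})/\prod(x-t_{2k-1})$. By Montel's theorem we may assume
that $g_nA_n^2/|T_n|$ converges uniformly on $\Delta$ to a positive continuous
function $g$.

Next we lower the degree of $A_n$ while hardly changing its values on $\Delta$.
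Let $\tau_0$ be the endpoint of $\Delta$ nearest to $\Delta'$. There is
$\theta<1$ such that $|\tau-\tau_0|\le\theta|\tau-t|$ for all $\tau\in\Delta$ and
$t\in\Delta'$. Put $r:=\lfloor\sqrt{\deg A_n}\rfloor$, which tends to infinity,
and write $A_n$ as a product of $r$ monic factors of degree at least $r$. Replace
each factor $B$ by $B-(x-\tau_0)^{\deg B}$. The new product $B_n$ satisfies
\[
\deg B_n\le N-r,\qquad
\max_\Delta|B_n/A_n-1|\le(1+\theta^r)^r-1\to0.
\]

Let $q_0$ be any real polynomial. For large $n$, Lemma~\ref{lem:ineq} applies to
$\nu_n$ with $k=N+j$ and $q=q_0B_n$. Therefore
\[
\limsup_n D_{N+j}\le\int\big(|q_0|\sqrt{gw}-\sqrt\rho\,\big)^2d\tau
\le\int\Big(q_0-\sqrt{\rho/(gw)}\Big)^2gw\,d\tau.
\]
Since $w>0$ a.e., the function $\sqrt{\rho/(gw)}$ is well defined and belongs to
$L^2(gw\,d\tau)$. Polynomials are dense in this space, so the last integral can
be made arbitrarily small. This proves \eqref{eq:free}.

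Now fix $0\le j\le k\le1$. Each moment of the measure $p_{N+j}p_{N+k}\,d\nu_n$ is
an entry of a power of the Jacobi matrix. It is thus a fixed polynomial in
finitely many of the coefficients in \eqref{eq:free}, and it converges to the
corresponding entry for the two-sided matrix with $u\equiv1$, $v\equiv0$:
\[
\int\tau^lp_{N+j}\,p_{N+k}\,d\nu_n\to
\frac1\pi\int_0^\pi(2\cos t)^l\cos\big((k-j)t\big)\,dt,\qquad l\ge0.
\]
These measures have total variation at most $1$, so they converge weakly. By
orthogonality,
\[
p_{N+j}(x)\,\widehat p_{N+k}(x)=\int\frac{p_{N+j}\,p_{N+k}}{x-\tau}\,d\nu_n
\to\frac1\pi\int_0^\pi\frac{\cos((k-j)t)}{x-2\cos t}\,dt=h\,\zeta^{k-j}.
\]
This gives the first two limits. The third follows by dividing
$p_{N+1}\widehat p_{N+1}$ by $p_N\widehat p_{N+1}$.
\end{proof}

Let $U$ be an open disk containing $\Delta$, and let $\widehat U$ be the surface
formed by two copies of $U\setminus\Delta$ joined crosswise along $\Delta$. The
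functions $\zeta$ and $\zeta^{-1}$ are the two branches of a holomorphic function
on $\widehat U$, the branch points included.

\begin{lem}\label{lem:glue}
Let $(\nu_n,N_n)$ and $(\nu_n^*,N_n^*)$ be admissible on $\Delta$, and suppose
that
\[
\tau\,d\nu_n^*(\tau)=\gamma_n(\tau)\,d\nu_n(\tau),
\]
where the $\gamma_n$ are holomorphic in $U$ and converge there to
$\gamma\not\equiv0$. Let $R_n$ be the monic orthogonal polynomial of degree
$N_n^*$ for $\nu_n^*$ divided by that of degree $N_n$ for $\nu_n$. Suppose that
$R_n\to F$ in $U\setminus\Delta$, where $F$ has no zeros. Then, for some $c>0$,
the functions $\gamma F$ and $cx/F$ are the two branches of a holomorphic
function on $\widehat U$.
\end{lem}

\begin{proof}
Let $p^*$ be the orthonormal polynomial of degree $N_n^*$ for $\nu_n^*$, and
$\widehat p^{\,*}$ the Cauchy transform of $p^*d\nu_n^*$. For $j=0,1$ consider
the Wronskians
\[
W_{n,j}:=\gamma_n\,p^*\,\widehat p_{N+j}-x\,\widehat p^{\,*}p_{N+j}.
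\]
They extend holomorphically to $U$, because the relation between the measures
gives
\[
W_{n,j}(x)=\int\frac{(\gamma_np^*)(x)-(\gamma_np^*)(\tau)}{x-\tau}\,
p_{N+j}(\tau)\,d\nu_n(\tau)
-\int\frac{xp_{N+j}(x)-\tau p_{N+j}(\tau)}{x-\tau}\,p^*(\tau)\,d\nu_n^*(\tau).
\]
We have $p^*/p_N=\lambda_nR_n$ with $\lambda_n>0$, and so
\[
W_{n,j}=\lambda_n\,\gamma_nR_n\cdot p_N\widehat p_{N+j}
-\lambda_n^{-1}\,\frac{x}{R_n}\cdot p^*\widehat p^{\,*}\cdot\frac{p_{N+j}}{p_N}.
\]
Pass to a subsequence along which
$\lambda_n/(\lambda_n+\lambda_n^{-1})\to\theta\in[0,1]$, and set
$X:=\theta\gamma F$ and $Y:=(1-\theta)x/F$. By Proposition~\ref{prop:varying},
\[
\frac{W_{n,j}}{\lambda_n+\lambda_n^{-1}}\to W_j:=h\,(X\zeta^j-Y\zeta^{-j})
\qquad\text{in }U\setminus\Delta.
\]
By the maximum principle the convergence extends to $U$, so $W_0$ and $W_1$ are
holomorphic in $U$. Solving for $X$ and $Y$, we get
\[
X=\frac{|\Delta|}{4}\,(W_0\,\zeta^{-1}-W_1),\qquad
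Y=\frac{|\Delta|}{4}\,(W_0\,\zeta-W_1).
\]
Thus $X$ and $Y$ are the branches of one holomorphic function on the connected
surface $\widehat U$. They are not both identically zero, so neither is. Hence
$0<\theta<1$, and we take $c=(1-\theta)/\theta$.
\end{proof}

\section{Ratio asymptotics of the polynomials $Q_n$ and $Q_{n,2}$}
\label{sec:ratio}

\begin{proof}[\bf Proof of Theorems~\ref{theo:ratio} and~\ref{theo:surface}]
Both $\sigma_1$ and $\sigma_2$ now have a.e.\ positive densities. By
\eqref{eq:count} and \eqref{eq:nu1}, the sequence $(\nu_{n,1},d_n)$ is admissible
on $\Delta_1$ along each residue class modulo $6$. Proposition~\ref{prop:varying}
shows that $h_n$ converges in $\C\setminus\Delta_1$ to the zero-free function $h$
of $\Delta_1$. In particular $h_{n+1}/h_n\to1$. By \eqref{eq:count} and
\eqref{eq:nu2}, $(\nu_{n,2},m_n)$ is then admissible on $\Delta_2$ along each
residue class.

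Fix $i$ and let $n\equiv i\pmod 6$. The following increments depend only on $i$:
\[
\begin{array}{l|rrrrrr}
i&0&1&2&3&4&5\\ \hline
e_1:=\epsilon_{n+1}-\epsilon_n&1&0&-1&1&0&-1\\
e_2:=\delta_{n+1}-\delta_n&-1&1&0&-1&1&0\\
r_1:=d_{n+1}-d_n&0&0&1&0&0&1\\
r_2:=m_{n+1}-m_n&0&0&0&1&-1&1
\end{array}
\]
By Proposition~\ref{prop:normal} and Montel's theorem, every subsequence has a
further subsequence along which
\[
P_{n+1}/P_n\to F_1\quad\text{in }\C\setminus\Delta_1,\qquad
P_{n+1,2}/P_{n,2}\to F_2\quad\text{in }\C\setminus\Delta_2.
\]
The limits have no zeros, and $F_j(x)=x^{r_j}(1+O(1/x))$ at infinity. We shall
show that $F_1$ and $F_2$ are the functions named in Theorem~\ref{theo:surface}.
Choose disjoint open disks $U_1\supset\Delta_1$ and $U_2\supset\Delta_2$.

On $\Delta_1$, apply Lemma~\ref{lem:glue} to $\nu_{n,1}$ and $\nu_{n+1,1}$, with
\[
\gamma_n=x^{1+e_1}P_{n,2}/P_{n+1,2}\to x^{1+e_1}/F_2.
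\]
Multiply the resulting function by $x^{-1-e_1}F_2$. We find that, for some
$c_1>0$,
\[
\Phi_0:=F_1\qquad\text{and}\qquad\Phi_1:=c_1\,x^{-e_1}F_2/F_1
\]
are the branches of a meromorphic function on $\widehat U_1$, with no pole except
possibly at $0^{(0)}$. Since $\Phi_0\Phi_1=c_1x^{-e_1}F_2$, it has no zero away
from $0^{(0)}$ either. At that branch point both factors have the same order and
$x$ has a double zero, so the order is $-e_1$.

On $\Delta_2$, apply the lemma to $\nu_{n,2}$ and $\nu_{n+1,2}$, with
\[
\gamma_n=\pm\,x^{1+e_2}\,\frac{h_{n+1}P_n}{h_nP_{n+1}}\to\pm\,x^{1+e_2}/F_1,
\qquad\pm=(-1)^{e_2+r_1}.
\]
Multiply the resulting function by $\pm c_1x^{-1-e_1-e_2}$, noting that
$0\notin U_2$. We find that, for some $c_2\ne0$,
\[
\Phi_1\qquad\text{and}\qquad\Phi_2:=c_2\,x^{-e_1-e_2}/F_2
\]
are the branches of a holomorphic function on $\widehat U_2$. It has no zeros,
since $\Phi_1\Phi_2$ has none in $U_2$.

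Therefore $\Phi_0,\Phi_1,\Phi_2$ are the branches of a meromorphic function
$\Phi$ on $\RS$. The function $\eta:=x^{-r_1}\Phi$ equals $1$ at $\infty^{(0)}$.
It can have zeros or poles only at four points, where its orders are as follows:
\[
\begin{array}{l|l|rrrrrr}
\text{point}&\text{order}&i=0&1&2&3&4&5\\ \hline
0^{(0)}&-e_1-2r_1&-1&0&-1&-1&0&-1\\
0^{(2)}&-e_1-e_2-r_1&0&-1&0&0&-1&0\\
\infty^{(1)}&e_1+2r_1-r_2&1&0&1&0&1&0\\
\infty^{(2)}&e_1+e_2+r_1+r_2&0&1&0&1&0&1
\end{array}
\]
So $\eta$ has the properties that define $\eta^{(i)}$. At most one function has
them, because the quotient of two such functions is holomorphic on the compact
surface $\RS$ and equals $1$ at $\infty^{(0)}$. Hence
\[
F_1=x^{r_1}\eta_0^{(i)},\qquad F_2=x^{-e_1-e_2-r_1}/\widetilde\eta_2^{(i)},
\]
whatever the subsequence. This proves \eqref{eq:ratio} and
Theorem~\ref{theo:surface}.

The limits \eqref{eq:ratioQ} follow by substituting $x=z^3$. Finally,
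\eqref{eq:rec} gives
\[
x^{-r_1}\frac{P_{n+1}(x)}{P_n(x)}=\frac{Q_{n+1}(z)}{zQ_n(z)}
=1-\frac{a_n}{x}+O\Big(\frac1{x^2}\Big),\qquad x\to\infty.
\]
Uniform convergence on a large circle implies convergence of the Laurent
coefficients. Thus $a^{(i)}$ exists and \eqref{eq:laurent} holds.
\end{proof}

\section{The Riemann surface representation of the limiting functions}
\label{sec:surface}

\begin{proof}[\bf Proof of Corollary~\ref{co:explicit}]
Let $\beta:=\varphi(0^{(0)})$ and $\beta':=\varphi(0^{(2)})$, and write
$\varphi_0(x)=1+\kappa/x+O(1/x^2)$. Here $\kappa\ne0$, since $\varphi$ is
injective. Comparing zeros, poles and values at $\infty^{(0)}$, we obtain
\[
\eta^{(0)}=\eta^{(2)}=\frac{1-\beta}{\varphi-\beta},\qquad
\eta^{(4)}=\frac{1-\beta'}{\varphi-\beta'},\qquad
\eta^{(3)}=\eta^{(5)}=\varphi\,\eta^{(0)},\qquad
\eta^{(1)}=\varphi\,\eta^{(4)}.
\]
As $\eta_0^{(i)}(x)=1-a^{(i)}/x+O(1/x^2)$, it follows that
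\[
a^{(0)}=a^{(2)}=\frac{\kappa}{1-\beta},\qquad
a^{(3)}=a^{(5)}=\frac{\kappa\beta}{1-\beta},\qquad
a^{(4)}=\frac{\kappa}{1-\beta'},\qquad
a^{(1)}=\frac{\kappa\beta'}{1-\beta'}.
\]
This gives all the identities. For the inequalities, note that $\varphi$ commutes
with complex conjugation, by uniqueness. Follow the real axis from
$\infty^{(0)}$ along $(-\infty,0)$ on $\RS_0$, then back from $0$ to $-a^3$ on
$\RS_1$, and then from $-a^3$ to $+\infty$ on $\RS_2$. This arc passes through
$0^{(0)}$ and then $0^{(2)}$. On it $\varphi$ is real, finite and injective, so it
decreases from $1$ to $0$. Hence $\kappa>0$ and $0<\beta'<\beta<1$.
\end{proof}

\begin{rmk}
The functions $\Ft_2^{(i)}$ are written in \cite{Lop} in a different form, which
can be read off from the middle branch $\Phi_1$. Comparing divisors, and then
expanding at $\infty^{(0)}$, we have
\[
x=C\,\frac{(\varphi-\beta)^2(\varphi-\beta')}{\varphi(\varphi-1)},\qquad
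C=\frac{(a^{(0)})^2a^{(4)}}{\kappa^2}.
\]
So $\widetilde\varphi_1=C\varphi_1$ and
$\widetilde\varphi_0\widetilde\varphi_1\widetilde\varphi_2=1$. From
$\Ft_2^{(i)}=x^{e_1+r_1}\Ft_1^{(i)}\widetilde\eta_1^{(i)}$ and
Theorem~\ref{theo:surface} we get
\[
\Ft_2^{(0)}=\Ft_2^{(2)}=\frac{x\,\Ft_1^{(0)}}{\widetilde\varphi_1-C\beta},\qquad
\Ft_2^{(4)}=\frac{\Ft_1^{(4)}}{\widetilde\varphi_1-C\beta'},\qquad
\Ft_2^{(3)}=\Ft_2^{(5)}=\frac{\Ft_2^{(0)}}{\widetilde\varphi_2},\qquad
\Ft_2^{(1)}=\frac{\Ft_2^{(4)}}{\widetilde\varphi_2}.
\]
These are the formulas of \cite[Theorem~1.7]{Lop}. The constant
$1/\omega_1^{(i)}$ used there is our $c_1$, the leading coefficient of
$\eta_1^{(i)}$ at infinity.
\end{rmk}

\end{document}
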